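\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\NN}{\mathrm N}
\newcommand{\Proj}{\mathrm P}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf #1 step:} #2\par\noindent}

\begin{document}

\title[Stochastic sweeping process: a direct proof]{A direct proof of
well-posedness for stochastic sweeping process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F.~Bernicot and J.~Venel on the
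well-posedness of stochastic sweeping process by admissible prox-regular sets.
The unconstrained diffusion is projected back each time it gets to distance
$\eps$ from the moving set, and two computations with It\^o's formula show that
these processes form a Cauchy family. The proof needs no deterministic Skorohod
problem, no tightness of laws and no Yamada--Watanabe theorem. It gives moments
of every order without the ``regularity'' assumption, for sets which merely move
continuously.

\medskip\noindent{\sc R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de F.~Bernicot et J.~Venel sur
les processus de rafle stochastiques. La diffusion libre est projet\'ee d\`es
qu'elle s'\'eloigne de $\eps$ de l'ensemble mobile, et deux calculs d'It\^o
montrent que l'on obtient ainsi une famille de Cauchy.
\end{abstract}

\subjclass[2020]{34A60, 60H10}
\keywords{Sweeping process; prox-regular sets; reflected stochastic differential
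equations; catching-up algorithm}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with a diffusion which is kept inside a moving, possibly
nonconvex, closed set $C(t)\subset\R^d$ by normal reflection. On a time interval
$\I=[0,T]$, the problem reads
\begin{equation}\label{eq:sto}
\left\{\begin{array}{l}
dX_t+\NN(C(t),X_t)\ni f(t,X_t)\,dt+\sigma(t,X_t)\,dB_t\\[4pt]
X_t\in C(t)\\[4pt]
X_0=u_0,
\end{array}\right.
\end{equation}
where $\NN$ is the proximal normal cone and $B$ is a Brownian motion.
F.~Bernicot and J.~Venel proved in \cite{BV} that it is well-posed. Our purpose
is to obtain their theorem by a simpler argument. We start with the two theories
on which the known proofs are built.

\head{Sweeping process}

For $f=\sigma=0$ and convex sets, (\ref{eq:sto}) is the sweeping process of
J.J.~Moreau \cite{Moreau}. He solved it by the \emph{catching-up algorithm},
that is, by successive projections along a time grid. Convexity was later
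relaxed to uniform prox-regularity. In this setting, J.F.~Edmond and L.~Thibault
\cite{ET} treated a drift $f$ and an absolutely continuous motion of $C$, while
G.~Colombo and M.D.P.~Monteiro Marques \cite{CMM} treated a continuous motion
under an interior cone condition.

\head{Reflected diffusions}

For a fixed set, (\ref{eq:sto}) was solved by H.~Tanaka \cite{Tanaka} in the
convex case, then by P.L.~Lions and A.S.~Sznitman \cite{LS} and by Y.~Saisho
\cite{Saisho} for prox-regular sets whose normals locally stay in an acute cone
(``admissible'' sets). These authors first study the \emph{Skorohod problem}, in
which the right-hand side of (\ref{eq:sto}) is replaced with the differential of
an arbitrary continuous function. The same plan is followed for more general
operators by E.~C\'epa \cite{Cepa} and by R.~Buckdahn, L.~Maticiuc,
\'E.~Pardoux and A.~R\u{a}\c{s}canu \cite{BMPR}.

\head{Known proofs for a moving set}

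The proof in \cite{BV} has three stages. The Skorohod problem with a smooth
input is solved by \cite{ET}. The solution map is then extended to continuous
inputs, through pathwise bounds on the oscillation of the solution and on the
variation of the reflection term. Finally one returns to (\ref{eq:sto}), in one
of two ways. If $C$ is \emph{regular}, meaning that some
$\Phi\in C^2_b(\I\times\R^d)$ satisfies
$\langle\nabla_x\Phi(t,x),v\rangle\le-|v|$ for all $v\in\NN(C(t),x)$, a fixed
point argument weighted by $\Phi$ gives a unique solution in
$L^4(\Omega,L^\infty(\I))$ \cite[Theorem 1.1]{BV}. Otherwise the compactness
method of \cite{Saisho} gives existence and pathwise uniqueness
\cite[Theorem 1.2]{BV}.

The closest recent work is that of J.G.~Garrido, N.~Kazi-Tani and E.~Vilches
\cite{GKV}, who extend the second result to continuously moving sets with an
interior cone condition. They start from the existence theorem of \cite{CMM},
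estimate the solutions of the Skorohod problem, construct a weak solution, and
conclude by pathwise uniqueness and a variant of the Yamada--Watanabe theorem.

\head{Framework and main result}

Let $(\Omega,\F,(\F_t),\PP)$ satisfy the usual conditions and carry an
$\R^\ell$-valued $(\F_t)$-Brownian motion $B$. The maps
$f:\I\times\R^d\to\R^d$ and $\sigma:\I\times\R^d\to\R^{d\times\ell}$ are Borel
and, for some constant $L$ and all $t,x,y$,
\begin{equation}\label{eq:L}
\begin{gathered}
|f(t,x)|+|\sigma(t,x)|\le L,\\
|f(t,x)-f(t,y)|+|\sigma(t,x)-\sigma(t,y)|\le L|x-y|.
\end{gathered}
\end{equation}
Matrices carry the Hilbert--Schmidt norm.

\begin{thm}\label{thm:main}
Let $C:\I\rightrightarrows\R^d$ be admissible (Definition \ref{def:adm}) and
continuous for the Hausdorff distance, and let $f,\sigma$ satisfy (\ref{eq:L}).
For every $u_0\in C(0)$, Problem (\ref{eq:sto}) has a solution $X$ (Definition
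\ref{def:sol}), and any two solutions are indistinguishable. Moreover
$X\in L^p(\Omega,L^\infty(\I))$ for every $p\in[1,\infty[$.
\end{thm}

An absolutely continuous motion is continuous, so this statement contains both
Theorems 1.1 and 1.2 of \cite{BV}. It also shows that regularity can be dropped
from the first one.

The proof bypasses the three stages above. We let the unconstrained diffusion
run, and project it onto $C(t)$ whenever its distance to $C(t)$ reaches $\eps$.
The constraint is then violated by at most $\eps$ on every path, so no modulus
of continuity has to be estimated. Two computations remain. It\^o's formula for
$|X-a|^2$, where $a$ is a nearby point which is updated from time to time,
bounds the variation of the reflection term (Proposition \ref{prop:var}).
It\^o's formula for $\log(\eps+|X-X'|^2)$ shows that two approximate solutions
differ by $O(\sqrt\eps)$ (Proposition \ref{prop:comp}). This gives uniqueness
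and convergence at once. Apart from measure theory, we use only the textbook
stochastic calculus listed at the beginning of Section \ref{sec:wp}.

\head{Origin of the ideas}

Each ingredient has a predecessor. The approximation is Moreau's algorithm run
at hitting times; small jumps at the boundary are used in a similar way, with
convergence in law, by W.~Kang and R.J.~Williams \cite{KW}. Testing the
reflection against an interior point is classical for convex sets
\cite{Tanaka,Cepa}, and local interior balls appear in \cite{CMM,BMPR}. Cutting
the path at exit times from small balls, and passing to the limit in a
variational inequality, come from \cite{LS,Saisho}. The logarithmic functional
is that of G.~Crippa and C.~De Lellis \cite{CDL}, used for stochastic equations
by N.~Champagnat and P.E.~Jabin \cite{CJ} among others; here it plays the part
of the usual Gronwall lemma with respect to the reflection measures. For a fixed
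admissible domain, moment bounds without $\Phi$ are known, see S.~Aida and
K.~Sasaki \cite{AS}.

What we add is the way to combine these tools directly on (\ref{eq:sto}). The
main saving is that the exit times need not be counted: with our choice of
radii, each exit contributes a term of the favourable sign. We do not revisit
the deterministic Skorohod problem or the fixed-step Euler scheme, which are
also studied in \cite{BV}.

\medskip
Section \ref{sec:prelim} contains two geometric lemmas, and Section \ref{sec:wp}
the proof of Theorem \ref{thm:main}. Section \ref{sec:app}, which is not needed
for this proof, applies the same argument to stability and to the sets of
\cite{GKV}.

\section{Preliminaries about prox-regular and admissible sets}\label{sec:prelim}

We write $B(x,r)$ for an open ball. For a nonempty closed set $C\subset\R^d$,
$d_C$ is the distance to $C$ and $\Proj_C(x)$ is the set of points of $C$
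nearest to $x$. The Hausdorff distance is
$d_H(C,C')=\sup_x|d_C(x)-d_{C'}(x)|$.

\begin{df}
The proximal normal cone of $C$ at $y\in C$ is
\[ \NN(C,y):=\{v\in\R^d,\ y\in\Proj_C(y+sv)\text{ for some }s>0\}. \]
Given $\eta>0$, the set $C$ is $\eta$-prox-regular if
\begin{equation}\label{eq:prox}
\forall y,z\in C,\ \forall v\in\NN(C,y),\qquad
\langle z-y,v\rangle\le\frac{|v|}{2\eta}|z-y|^2.
\end{equation}
\end{df}

Note that $\NN(C,y)=\{0\}$ unless $y\in\partial C$, and that $x-y\in\NN(C,y)$
for $y\in\Proj_C(x)$. If $C$ is $\eta$-prox-regular and $d_C(x)<\eta$, the
nearest point is unique, since two of them satisfy
\[ |y'-y|^2=2\langle y'-y,x-y\rangle\le\frac{d_C(x)}{\eta}|y'-y|^2. \]
We need a form of (\ref{eq:prox}) in which $z$ may lie outside $C$.

\begin{lem}\label{lem:normal}
Let $C$ be $\eta$-prox-regular, $y\in C$ and $|v|\le1$. Then $v\in\NN(C,y)$ if
and only if
\begin{equation}\label{eq:normal}
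\forall z\in\R^d,\qquad \langle z-y,v\rangle\le\frac{|z-y|^2}{2\eta}+d_C(z).
\end{equation}
\end{lem}

\begin{proof}
Put $w:=y+\eta v$. Since
$|w-z|^2=|w-y|^2+|z-y|^2-2\eta\langle z-y,v\rangle$, the inequality
(\ref{eq:normal}) restricted to $z\in C$ says exactly that $y\in\Proj_C(w)$. So
it implies $v\in\NN(C,y)$. For the converse we may assume $|v|=1$. Then
(\ref{eq:prox}) gives $d_C(w)=\eta$, and for every $z\in\R^d$
\[ \eta-d_C(z)\le|w-z|\le\frac{\eta^2+|w-z|^2}{2\eta}
=\eta+\frac{|z-y|^2}{2\eta}-\langle z-y,v\rangle. \qedhere \]
\end{proof}

The next notion is \cite[Definition 3.1]{BV}, from which we omit two
requirements that we do not use (the covering is bounded and $x_p\in C(t)$).

\begin{df}\label{def:adm}
The map $C$ is admissible if there are $\eta,\delta,r,\tau>0$ with the following
properties. Each $C(t)$ is nonempty, closed and $\eta$-prox-regular. To each
$t\in\I$ correspond sequences of points $(x_p)$ and of unit vectors $(u_p)$ such
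that, for $s\in\I$ with $|s-t|\le\tau$, the balls $B(x_p,r)$ cover
$\partial C(s)$ and
\[ \langle u_p,v\rangle\ge\delta|v|\quad\text{whenever }
y\in\partial C(s)\cap B(x_p,2r)\text{ and }v\in\NN(C(s),y). \]
\end{df}

Beyond prox-regularity, admissibility enters the proof only through the
following lemma. It provides, near any point close to $C(t)$, a point $a$
towards which all the nearby reflections push.

\begin{lem}\label{lem:a}
Let $C$ be admissible and continuous. There exist $\rho,\theta>0$, a number
$0<\kappa<\min(\rho,\eta)$ and a Borel map $a:\I\times\R^d\to\R^d$ such that
$|a(t,x)-x|\le\rho$ and
\begin{equation}\label{eq:a}
\langle y-a(t,x),v\rangle\ge\kappa
\end{equation}
whenever $d_{C(t)}(x)\le\kappa$, $|s-t|\le\theta$, $y\in C(s)$,
$|y-x|\le3\rho$, and $v\in\NN(C(s),y)$ is a unit vector.
\end{lem}

\begin{proof}
We may assume $\delta\le1$. Set $\rho:=\min(r/8,\delta\eta/18)$ and
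$\kappa:=\delta\rho/4$. By uniform continuity, choose $\theta\le\tau/2$ such
that $d_H(C(s),C(t))\le\kappa$ for $|s-t|\le\theta$. Given $(t,x)$, consider the
sequences $(x_p)$, $(u_p)$ attached to the time
$t':=\theta\lfloor t/\theta\rfloor$. Put $a(t,x):=x-\rho u_p$, where $p$ is the
first index with $|x-x_p|<3r/2$, and $a(t,x):=x$ if there is none. This map is
Borel.

Let $s,y,v$ be as in the statement. Then $|s-t'|\le\tau$, $y\in\partial C(s)$
and $|y-x|<r/2$. By the covering property the index $p$ exists, and
$y\in B(x_p,2r)$. As $d_{C(s)}(x)\le2\kappa$, Lemma \ref{lem:normal} with $z=x$
gives
\[ \langle y-a(t,x),v\rangle=\rho\langle u_p,v\rangle-\langle x-y,v\rangle
\ge4\kappa-\frac{9\rho^2}{2\eta}-2\kappa\ge\kappa. \qedhere \]
\end{proof}

\section{Well-posedness for stochastic sweeping process}\label{sec:wp}

We work under the assumptions of Theorem \ref{thm:main}, with
$\rho,\theta,\kappa,a$ given by Lemma \ref{lem:a}. The letter $c$ stands for
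constants depending only on $d,T,L,\eta,\rho,\theta,\kappa$ and on the
parameter shown as a subscript, never on $\eps$. For a process $Z$ we set
$\|Z\|:=\sup_{t\in\I}|Z_t|$ and $\|Z\|_p:=\E[\|Z\|^p]^{1/p}$. The variation of
$K$ on $[0,t]$ is written $|K|_t$, and $dV\le dW$ means that $W-V$ is
nondecreasing.

Besides Doob's $L^2$ inequality, we use three standard facts (see
\cite{Protter,RY}).
\begin{itemize}
\item Under (\ref{eq:L}), the equation $dY=f(t,Y)dt+\sigma(t,Y)dB$ has a
continuous adapted solution from any stopping time $S$ and any
$\F_S$-measurable starting point.
\item If $M_t=\int_0^t\langle\psi,dB\rangle$ with $|\psi|\le b$, then
$\PP(\|M\|\ge x)\le2e^{-x^2/(2b^2T)}$ for $x>0$. Hence, for every $\lambda>0$,
\begin{equation}\label{eq:exp}
\E\big[e^{\lambda\|M\|}\big]\text{ is bounded in terms of }\lambda,b,T.
\end{equation}
\item It\^o's formula holds for c\`adl\`ag semimartingales. In particular, if
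$dZ=g\,dt+\gamma\,dB-dA$ with $A$ adapted, c\`adl\`ag and of bounded variation,
then
\begin{equation}\label{eq:ito}
d|Z_t|^2\le\big(2\langle Z_t,g_t\rangle+|\gamma_t|^2\big)dt
+2\langle Z_t,\gamma_t\,dB_t\rangle-2\langle Z_t,dA_t\rangle.
\end{equation}
The last term is a Stieltjes integral involving the value of $Z$ \emph{after} a
jump. This is correct because
$|Z_t|^2-|Z_{t-}|^2\le2\langle Z_t,Z_t-Z_{t-}\rangle$.
\end{itemize}

\subsection{Approximate solutions: a catching-up algorithm at hitting times}

\begin{df}\label{def:sol}
Let $0\le\eps\le\kappa$. An $\eps$-solution is a pair $(X,K)$ of adapted
c\`adl\`ag $\R^d$-valued processes, with $K_0=0$ and $K$ of bounded variation,
such that almost surely:
\begin{enumerate}
\item[a)] for all $t\in\I$,
\[ X_t+K_t=H(X)_t:=u_0+\int_0^tf(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s; \]
\item[b)] for all $t\in\I$, $d_{C(t)}(X_t)\le\eps$ and $|X_t-X_{t-}|\le\eps$;
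\item[c)] $dK_t=\xi_t\,d|K|_t$, where $X_t\in C(t)$ and
$\xi_t\in\NN(C(t),X_t)$ for $d|K|$-almost every $t$.
\end{enumerate}
A process $X$ is a solution of (\ref{eq:sto}) if $(X,K)$ is a $0$-solution for
some $K$.
\end{df}

In c) we necessarily have $|\xi_t|=1$, hence $X_t\in\partial C(t)$, for
$d|K|$-almost every $t$. For $\eps=0$, b) says that $X$ is continuous and
$X_t\in C(t)$. So our notion of solution is that of \cite{BV}. No integrability
is assumed. An $\eps$-solution is also an $\eps'$-solution for
$\eps\le\eps'\le\kappa$.

\begin{prop}\label{prop:scheme}
For every $\eps\in\,]0,\kappa]$ there exists an $\eps$-solution.
\end{prop}

\begin{proof}
The function $(t,x)\mapsto d_{C(t)}(x)$ is continuous. Where it is less than
$\eta$, the projection $\Proj_{C(t)}(x)$ is single-valued, and it is continuous
in $(t,x)$ because a limit of nearest points is a nearest point.

Set $S_0:=0$ and $X_0:=u_0$. Suppose that $X$ is constructed up to a stopping
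time $S_j$, with $X_{S_j}\in C(S_j)$ on $\{S_j\le T\}$. On this event, let $Y$
solve the unconstrained equation on $[S_j,T]$ from $X_{S_j}$, and put
\[ S_{j+1}:=\inf\{t\in[S_j,T],\ d_{C(t)}(Y_t)=\eps\},
\qquad\inf\emptyset:=+\infty. \]
We take $X:=Y$ on $[S_j,S_{j+1}[\,\cap\,\I$ and, if $S_{j+1}\le T$,
\[ X_{S_{j+1}}:=\Proj_{C(S_{j+1})}(Y_{S_{j+1}}). \]
Let $K$ be constant between these times and jump at $S_{j+1}$ by
$Y_{S_{j+1}}-X_{S_{j+1}}$, a vector of $\NN(C(S_{j+1}),X_{S_{j+1}})$ of length
$\eps$. Then a), b) and c) hold before $S:=\lim_jS_j$.

It remains to see that $S>T$. Define $H=H(X)$ on all of $\I$ by setting the
integrands equal to $0$ from time $S$ on. They are bounded, so $H$ is almost
surely continuous on $\I$. On $\{S\le T\}$ we have, for every $j$,
\[ \eps\le|H_{S_{j+1}}-H_{S_j}|+d_H(C(S_j),C(S_{j+1})), \]
and the right-hand side tends to $0$. So this event is negligible.
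\end{proof}

\subsection{Proof of the main result}

Theorem \ref{thm:main} follows from two estimates, whose proofs are postponed to
Subsection \ref{subsec:est}.

\begin{prop}\label{prop:var}
Let $0\le\eps\le\kappa$. Every $\eps$-solution satisfies
$\E\big[e^{\lambda|K|_T}\big]\le c_\lambda$ for all $\lambda>0$.
\end{prop}

\begin{prop}\label{prop:comp}
Let $0<\eps\le\kappa$. Any two $\eps$-solutions $(X,K)$ and $(X',K')$ satisfy
$\|X-X'\|_p\le c_p\sqrt\eps$ for all $p\in[1,\infty[$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]\leavevmode
\step{First}{Uniqueness and integrability.}
Two solutions are $\eps$-solutions for every $\eps\in\,]0,\kappa]$, so they
coincide by Proposition \ref{prop:comp}. A solution satisfies
$\|X\|\le\|H(X)\|+|K|_T$, which has moments of every order by (\ref{eq:exp}) and
Proposition \ref{prop:var}.

\step{Second}{Convergence of the approximations.}
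Let $(X^n,K^n)$ be a $4^{-n}\kappa$-solution. Proposition \ref{prop:comp} gives
$\|X^{n+1}-X^n\|_2\le c2^{-n}$. So $X^n$ converges, almost surely uniformly, to
an adapted process $X$ with $\|X^n-X\|_2\le c2^{-n}$. By b), $X$ is continuous
and $X_t\in C(t)$. By (\ref{eq:L}) and Doob's inequality,
$\|H(X^n)-H(X)\|_2\le c2^{-n}$. Hence $K^n$ converges, almost surely uniformly,
to the continuous adapted process $K:=H(X)-X$. Finally, Fatou's lemma and
Proposition \ref{prop:var} show that
\[ |K|_T\le\liminf_n|K^n|_T<\infty\qquad\text{almost surely}. \]

\step{Third}{The limit satisfies c).}
This is a property of each path, so we fix $\omega$ for which all the above
holds. Along a subsequence, the masses $|K^n|_T$ are bounded and $d|K^n|$
converges weakly to a finite measure $\mu$ on $\I$. Along it, $dK^n$ converges
weakly to $dK$, as one sees by integrating by parts against $C^1$ functions.
Therefore $dK=v\,d\mu$ with $|v|\le1$. For $z\in\R^d$ and a continuous function
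$\varphi\ge0$, Lemma \ref{lem:normal} gives
\[ \int_\I\varphi(t)\langle z-X^n_t,dK^n_t\rangle\le
\int_\I\varphi(t)\Big(\frac{|z-X^n_t|^2}{2\eta}+d_{C(t)}(z)\Big)d|K^n|_t. \]
The integrands converge uniformly to continuous functions, so we can pass to the
limit. As $\varphi$ is arbitrary, for $\mu$-almost every $t$ we obtain
\[ \langle z-X_t,v_t\rangle\le\frac{|z-X_t|^2}{2\eta}+d_{C(t)}(z) \]
for all $z\in\mathbb Q^d$, and then for all $z\in\R^d$. By Lemma
\ref{lem:normal} again, $v_t\in\NN(C(t),X_t)$. Since $d|K|=|v|\,d\mu$, property
c) holds with $\xi:=v/|v|$ on $\{v\ne0\}$. Thus $X$ is a solution.
\end{proof}

\subsection{Proofs of the two estimates}\label{subsec:est}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Define stopping times by $T_0:=0$ and
\[ T_{m+1}:=\inf\{t\in[T_m,T],\ |X_t-X_{T_m}|>2\rho\}
\wedge(T_m+\theta)\wedge T. \]
Call $m$ an \emph{exit} if $|X_{T_{m+1}}-X_{T_m}|\ge2\rho$. If $T_m<T$ and $m$
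is not an exit, then $T_{m+1}=(T_m+\theta)\wedge T$ by right-continuity, so
there are at most $1+T/\theta$ such indices. A c\`adl\`ag path has only finitely
many exits. Hence $T_m=T$ for $m$ large enough, depending on $\omega$.

The point $a_m:=a(T_m,X_{T_m})$ is $\F_{T_m}$-measurable. The jumps of $X$ are
at most $\rho$, so on $[T_m,T_{m+1}]$ we have $|X_t-X_{T_m}|\le3\rho$ and
$|X_t-a_m|\le4\rho$. By b), c) and Lemma \ref{lem:a},
$\langle X_t-a_m,dK_t\rangle\ge\kappa\,d|K|_t$ on this interval. We integrate
(\ref{eq:ito}) over $]T_m,T_{m+1}]$ with $Z=X-a_m$ and get
\begin{multline*}
2\kappa\big(|K|_{T_{m+1}}-|K|_{T_m}\big)\le
D_m+(8\rho L+L^2)(T_{m+1}-T_m)\\
+2\int_{T_m}^{T_{m+1}}\langle X_t-a_m,\sigma(t,X_t)\,dB_t\rangle,
\end{multline*}
where $D_m:=|X_{T_m}-a_m|^2-|X_{T_{m+1}}-a_m|^2\le\rho^2$. If $m$ is an exit,
then $D_m\le0$, because
\[ |X_{T_{m+1}}-a_m|\ge2\rho-\rho\ge|X_{T_m}-a_m|. \]
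Summing over the indices with $T_m<T$, we find
\[ 2\kappa|K|_T\le\rho^2(1+T/\theta)+(8\rho L+L^2)T
+2\int_0^T\langle\psi_t,dB_t\rangle, \]
where $\psi_t:=\sigma(t,X_t)^{\top}(X_t-a_m)$ for $t\in\,]T_m,T_{m+1}]$. This
process is progressively measurable and $|\psi|\le4\rho L$, so (\ref{eq:exp})
ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Put $Z:=X-X'$ and $U:=\eps+|Z|^2$. Then $dZ=g\,dt+\gamma\,dB-d(K-K')$, with
$g_t:=f(t,X_t)-f(t,X'_t)$ and $\gamma_t:=\sigma(t,X_t)-\sigma(t,X'_t)$. From
(\ref{eq:L}) and $|Z_t-Z_{t-}|\le2\eps$ we have
\begin{equation}\label{eq:c1}
|g_t|+|\gamma_t|\le c\sqrt{U_t},\qquad U_t\le c\,U_{t-}.
\end{equation}
Lemma \ref{lem:normal} with $y=X_t$ and $z=X'_t$ gives
$-2\langle Z_t,\xi_t\rangle\le|Z_t|^2/\eta+2\eps$ for $d|K|$-almost every $t$.
Together with the symmetric inequality, this yields
\begin{equation}\label{eq:c2}
-2\langle Z_t,dK_t-dK'_t\rangle\le c\,U_t\,\big(d|K|_t+d|K'|_t\big).
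\end{equation}
Inserting (\ref{eq:c1}) and (\ref{eq:c2}) in (\ref{eq:ito}), we obtain
\[ dU_t\le c\,U_{t-}\big(dt+d|K|_t+d|K'|_t\big)
+2\langle Z_t,\gamma_t\,dB_t\rangle. \]
Now $U\ge\eps$ and the logarithm is concave, so the second-order term and the
jump terms in It\^o's formula for $\log U$ are nonpositive. In other words,
$d\log U_t\le dU_t/U_{t-}$. As $U_0=\eps$, it follows that
\[ \log\frac{U_t}{\eps}\le c\big(t+|K|_t+|K'|_t\big)+M_t,\qquad
M_t:=2\int_0^t\frac{\langle Z_s,\gamma_s\,dB_s\rangle}{U_{s-}}, \]
and therefore
\[ \|X-X'\|^2\le\eps\,e^{cT}\,e^{c|K|_T}\,e^{c|K'|_T}\,e^{\|M\|}. \]
By (\ref{eq:c1}), the integrand of $M$ is bounded by $c$. So the last three
factors have moments of every order, bounded independently of $\eps$, by
Proposition \ref{prop:var} and (\ref{eq:exp}). H\"older's inequality gives the
result.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

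\section{Applications to stability and to other set-valued maps}\label{sec:app}

By Proposition \ref{prop:comp}, the algorithm of Proposition \ref{prop:scheme}
converges to the solution at rate $\sqrt\eps$ in every
$L^p(\Omega,L^\infty(\I))$. The same computation controls the dependence on the
noise.

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, let $X$ and $X'$ be the
solutions starting from $u_0$ for two pairs $(f,\sigma)$ and $(f,\sigma')$
satisfying (\ref{eq:L}). Then, for all $p\in[1,\infty[$,
\[ \|X-X'\|_p\le c_p\sup_{\I\times\R^d}|\sigma-\sigma'|. \]
\end{cor}

\begin{proof}
We may assume that $\eps:=\sup|\sigma-\sigma'|^2$ is positive. Define $Z$, $U$
and $g$ as in the last proof, and $\gamma_t:=\sigma(t,X_t)-\sigma'(t,X'_t)$.
Then (\ref{eq:c1}) holds, since $|\gamma|\le L|Z|+\sqrt\eps$ and $U$ is
continuous. So does (\ref{eq:c2}), by (\ref{eq:prox}). The rest of that proof
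uses only these two inequalities and Proposition \ref{prop:var}.
\end{proof}

For $\sigma'=0$ and $p=4$ this is the small-noise estimate of
\cite[Section 3]{BV}, without the regularity assumption.

\medskip
We end with the interior cone condition of \cite{CMM,GKV}.

\begin{cor}
Theorem \ref{thm:main} remains true if admissibility is replaced with the
following assumption. The sets $C(t)$ are nonempty, closed and
$\eta$-prox-regular, and there are $r,\Lambda>0$ such that, for all $t\in\I$ and
$x'\in\partial C(t)$, the set $C(t)$ contains the convex hull of
$\{x'\}\cup B(z,2r)$ for some $z$ with $|z-x'|\le\Lambda r$.
\end{cor}

\begin{proof}
Only the conclusion of Lemma \ref{lem:a} has to be checked. We may assume
$\Lambda\ge4$. Set $\rho:=\min(r,\eta/(100\Lambda))$ and
$\kappa:=\rho/(4\Lambda)$, and choose $\theta$ such that
$d_H(C(s),C(t))\le\kappa/2$ for $|s-t|\le\theta$.

Let $d_{C(t)}(x)\le\kappa$. The ball $B(x,\rho/4)$ either lies in $C(t)$ or
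contains a point $x'\in\partial C(t)$. In the second case, we contract $B(z,2r)$
towards $x'$ by the factor $\rho/(2\Lambda r)$. In both cases $C(t)$ contains a
ball of radius $4\kappa$ centred within $3\rho/4$ of $x$. So there is
$a\in\mathbb Q^d$ with $|a-x|\le\rho$ and $\overline B(a,2\kappa)\subset C(t)$.
Let $a(t,x)$ be the first such point in a fixed enumeration, and $a(t,x):=x$ if
$d_{C(t)}(x)>\kappa$. For each $a$ these two conditions are closed in $(t,x)$,
so the map is Borel. For $s,y,v$ as in Lemma \ref{lem:a}, we apply
(\ref{eq:normal}) in $C(s)$ to the point $a(t,x)+2\kappa v\in C(t)$, which lies
within $5\rho$ of $y$:
\[ \langle y-a(t,x),v\rangle\ge2\kappa-\frac{25\rho^2}{2\eta}-\frac\kappa2
\ge\kappa. \qedhere \]
\end{proof}

\end{document}
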